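\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}

\title{A Short Proof of the Optimal Bound for\\ Two-sided Online Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Tang's theorem that no fractional algorithm for online bipartite matching with two-sided vertex arrivals has a competitive ratio above $\Gamma^*\approx 0.526$, the ratio attained by Wang and Wong (ICALP 2015) and by Tang and Zhang (EC 2024). The adversary follows a threshold rule, and the analysis uses an explicit potential function.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the online bipartite matching problem of Karp, Vazirani, and Vazirani~\cite{KVV90}, one side of the graph is given in advance, and the optimal competitive ratio is $1-1/e$. Wang and Wong~\cite{WW15} introduced the \emph{two-sided} model, in which all vertices are online. Each arriving vertex reveals its edges to earlier vertices, and the algorithm decides on these edges immediately and irrevocably. In the fractional version, it gives each edge a non-negative value, keeping the sum at every vertex at most one. It is $\Gamma$-competitive if its total value $\alg$ is always at least $\Gamma$ times the size $\opt$ of a maximum matching.

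On the positive side, Wang and Wong~\cite{WW15}, and later Tang and Zhang~\cite{TZ24}, gave fractional algorithms with competitive ratio
\[
\Gamma^* := \max_{k\ge 1} \frac{1}{\left( \frac{k+1}{2}\right)^{\frac{k+1}{2k}} \left( \frac{k-1}{2}\right)^{\frac{k-1}{2k}}+1} \approx 0.526~.
\]
On the negative side, the upper bound fell from $0.625$~\cite{WW15} to $0.592$~\cite{BST19} and $0.584$~\cite{TZ24}, until Tang~\cite{Tang26} showed that $\Gamma^*$ is optimal. We give a new proof of Tang's theorem, which we state with an additive constant allowed.

\begin{theorem}
\label{thm:main}
Let $\Gamma>\Gamma^*$ and $C\ge 0$. For every algorithm for two-sided fractional online bipartite matching, there is a finite instance on which $\alg<\Gamma\cdot\opt-C$. In particular, no algorithm is $\Gamma^*+\Omega(1)$ competitive.
\end{theorem}

The theorem also holds for randomized algorithms, fractional or integral, against an oblivious adversary.

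Tang's proof is the only earlier one that we know. It releases vertices in batches and describes the resulting game by a max-min recursion. Three inductions show that the value functions are monotone in the depth, concave, and Lipschitz. Their limit satisfies a differential inequality. A second limiting argument turns this inequality into an equation, which is then solved.

Our proof needs none of these steps, because it never computes the value of a game. We write down a one-parameter family of functions and check one derivative. The adversary works in phases, using one function per phase as both its threshold and its potential. Vertices arrive one at a time, and the errors within a phase telescope to at most one, however long the phase is. The parameter of the family is the $k$ in the definition of $\Gamma^*$. The adversary has to pass from $k$ near $1$ to large $k$, which is why the bound is a maximum over $k$.

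\subsection{Related Work}

Two of our ingredients come from earlier work on this problem. The first is due to Tang~\cite{Tang26}: if the algorithm matches the new vertices heavily, keep them for later, and otherwise pair them with their least matched neighbors and retire the pairs. The second is the family $f_k$ of Section~\ref{sec:math}. Up to the reflection $t\mapsto 1-t$, these are the allocation functions of Wang and Wong~\cite{WW15}, also used by Gamlath et al.~\cite{GKMSW19}. Their differential equation is, after rescaling, the one reached at the end of Tang's analysis. What is new here is the use of the whole family directly as the adversary's potentials, and the telescoping analysis of a phase. We prove every property that we use.

Each of our phases is a variant of the upper triangular instance of~\cite{KVV90}. Phases that alternate between the two sides appear in the lower bounds for online vertex cover of Wang and Wong~\cite{WW15} and of Lu~\cite{Lu26}, who uses arbitrarily many. Moving through a family of comparison functions in small steps is reminiscent of the sliding method for differential equations~\cite{BN91}. For a broader account of online matching, see the survey~\cite{HTW24}.

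\section{Preliminaries}
\label{sec:prelim}

We may assume that the algorithm is deterministic. Indeed, the expected edge values of a randomized algorithm form a deterministic online fractional algorithm with the same expected total on every instance. An instance built adaptively against the latter does not depend on any random choices.

Fix the algorithm and a constant $\Gamma>\Gamma^*$, and let
\[
\delta:=\frac{1}{\Gamma^*}-\frac{1}{\Gamma}>0~.
\]
Let $x_{uv}$ be the value given to the edge $(u,v)$. We measure these values in units of $\Gamma$. At any moment, the \emph{load} of a vertex $v$ and the \emph{weight} of the algorithm's matching are
\[
w_v:=\frac1\Gamma\sum_{u}x_{uv}\qquad\text{and}\qquad W:=\frac{\alg}{\Gamma}~.
\]
Loads never decrease, and they lie in $[0,1/\Gamma]$. Our goal is to build a graph with a matching $M$ for which $|M|-W$ is large.

\paragraph{Roadmap.} Section~\ref{sec:math} introduces the functions that guide the adversary. Section~\ref{sec:construction} describes the adversary and analyzes one phase. Section~\ref{sec:main} sums over the phases.

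\section{Mathematical Facts}
\label{sec:math}

For $k>1$, put $c=\frac{k-1}{2}$ and $\alpha=\frac{k+1}{2k}\in(0,1)$. For $t\in[0,1]$, define
\[
f_k(t):=(c+t)^{\alpha}\,(c+1-t)^{1-\alpha}\qquad\text{and}\qquad h_k(t):=t+f_k(t)~.
\]
The number $1/h_k(1)$ is the expression maximized in the definition of $\Gamma^*$. Hence
\begin{equation}
\label{eqn:top}
h_k(1)\ \ge\ \frac1{\Gamma^*}\ =\ \frac1\Gamma+\delta\qquad\text{for all }k>1~.
\end{equation}

\begin{claim}
\label{cl:shape}
The function $h_k$ is positive, strictly increasing, and concave, and
\[
\frac{1}{h_k'(t)}=1-\frac{1-t}{h_k(1-t)}\qquad\text{for all }t\in[0,1]~.
\]
\end{claim}
\begin{proof}
As a weighted geometric mean of two positive affine functions, $f_k$ is positive and concave, and hence so is $h_k$. Since $\alpha(2c+1)=c+1$ and $f_k(t)f_k(1-t)=(c+t)(c+1-t)$, we have
\[
\frac{f_k'(t)}{f_k(t)}=\frac{\alpha}{c+t}-\frac{1-\alpha}{c+1-t}=\frac{1-t}{f_k(t)f_k(1-t)}~.
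\]
Therefore $h_k'(t)=1+\frac{1-t}{f_k(1-t)}=\frac{h_k(1-t)}{f_k(1-t)}>0$. Take reciprocals and use $f_k(1-t)=h_k(1-t)-(1-t)$.
\end{proof}

Next, we select one function for each phase.

\begin{claim}
\label{cl:chain}
The family $\{h_k\}_{k>1}$ contains functions $H_1,\dots,H_m$, depending only on $\Gamma$, such that
\[
H_1(0)<\delta~,\qquad H_{i+1}\le H_i+\delta\ \text{ on $[0,1]$ for all $i<m$}~,\qquad H_m(0)\ge 1/\Gamma~.
\]
\end{claim}
\begin{proof}
We have $h_k(0)=c^\alpha(c+1)^{1-\alpha}$, so the AM--GM inequality gives $c\le h_k(0)\le c+1-\alpha\le 2c$. Thus $k_1=1+\delta/2$ satisfies the first condition, and $k_m=1+2/\Gamma$ satisfies the last. The map $(k,t)\mapsto h_k(t)$ is uniformly continuous on compact subsets of $(1,\infty)\times[0,1]$. So if $m$ is large and $k_1,\dots,k_m$ are equally spaced, the functions $H_i=h_{k_i}$ also satisfy the middle condition.
\end{proof}

Let $G_i:[H_i(0),H_i(1)]\to[0,1]$ be the inverse of $H_i$. By Claim~\ref{cl:shape}, it is strictly increasing and convex.

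\section{Main Construction}
\label{sec:construction}

The adversary builds a matching $M$ along with the graph. The construction has $m$ phases. Phase~$i$ starts from a set $A_i$ of vertices not covered by $M$, covers all of them, and leaves a new set $A_{i+1}$.

\paragraph{Initialization.} A set $A_1$ of $N$ isolated vertices arrives, and $M=\emptyset$.

\paragraph{Phase $i$.} Set $A:=A_i$ and $B:=\emptyset$. The \emph{level} of a vertex $u\in A$ is $G_i(w_u+\delta)$. While $A\ne\emptyset$, repeat the following step.

Let $t$ be the minimum level in $A$. A new vertex $v$ arrives, adjacent to exactly the vertices of $A$. Let $a$ be the load of $v$ once the algorithm has made its decision.
\begin{itemize}
\item {\bf Conservative step: $a\le H_i(1-t)$.} Choose $u\in A$ whose level is now the smallest. Add $(u,v)$ to $M$ and remove $u$ from $A$.
\item {\bf Aggressive step: $a> H_i(1-t)$.} Add $v$ to $B$.
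\end{itemize}
When $A$ becomes empty, set $A_{i+1}:=B$.

\subsection{Basic Properties}

\begin{claim}
\label{cl:valid}
All levels are well defined, every phase terminates, and $A_{m+1}=\emptyset$. The final graph is bipartite, and $M$ is a perfect matching of it.
\end{claim}
\begin{proof}
For $u\in A_i$, we need $H_i(0)\le w_u+\delta\le H_i(1)$ during phase $i$. The upper bound follows from~\eqref{eqn:top}. For $i=1$, the lower bound holds because $H_1(0)<\delta$. For $i>1$, the vertex $u$ arrived in an aggressive step of phase $i-1$, so $w_u>H_{i-1}(0)\ge H_i(0)-\delta$.

Phase $i$ has at most $|A_i|$ conservative steps. Each aggressive step adds more than $H_i(0)>0$ to the total load of $A_i$, which cannot exceed $|A_i|/\Gamma$. So the phase terminates. Phase $m$ has no aggressive step, because $a\le 1/\Gamma\le H_m(0)$.

Regard the initialization as phase $0$. Every edge joins vertices that arrived in consecutive phases, so the graph is bipartite. Every vertex either enters $M$ on arrival, or belongs to one set $A_i$ and enters $M$ once, during phase $i$.
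\end{proof}

\subsection{Competitive Analysis}

For $1\le i\le m$, let $\Phi_i$ be the value of
\[
|M|-W+\sum_{u\in A_i}G_i(w_u+\delta)
\]
at the start of phase $i$. Let $\Phi_{m+1}$ be the final value of $|M|-W$.

\begin{lemma}
\label{lem:phase}
For every $1\le i\le m$, we have $\Phi_{i+1}\ge\Phi_i-1$.
\end{lemma}
\begin{proof}
Write $H=H_i$ and $G=G_i$. During phase $i$, we track the potential
\[
\Phi:=|M|-W+\sum_{u\in A}G(w_u+\delta)+\sum_{v\in B}G(w_v)~,
\]
which starts at $\Phi_i$. A vertex $v\in B$ gets no further edges in this phase, and $H(0)<w_v\le H(1)$, so its term is well defined and does not change.

Consider one step, with $t$, $v$, and $a$ as in the construction. Let $t'\ge t$ be the minimum level in $A$ just after the algorithm's decision, before any vertex is removed. Put
\[
\rho:=\frac{1-t}{H(1-t)}~.
\]
The decision raises $W$ by $a$, and it raises the loads in $A$ by $a$ in total. Every $u\in A$ has $w_u+\delta\ge H(t)$. On $[H(t),H(1)]$, the convex function $G$ has slope at least $1/H'(t)$, which equals $1-\rho$ by Claim~\ref{cl:shape}. So the sum of the levels in $A$ rises by at least $(1-\rho)a$, and the algorithm's decision lowers $\Phi$ by at most $\rho a$. We compare this with the effect of the adversary's response.

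\paragraph{Conservative step.} Here $a\le H(1-t)$, so $\rho a\le 1-t$. The adversary adds an edge to $M$ and removes a vertex of level $t'$ from $A$, which raises $\Phi$ by $1-t'$. In total, $\Phi$ drops by at most $t'-t$.

\paragraph{Aggressive step.} The adversary adds $v$ to $B$, which raises $\Phi$ by $s:=G(a)>1-t$. Since $H$ is concave and $H(0)>0$,
\[
H(1-t)\ \ge\ \frac{1-t}{s}\,H(s)\ =\ \frac{1-t}{s}\,a~.
\]
That is, $s\ge\rho a$. In total, $\Phi$ does not drop.

\medskip
In both cases, $\Phi$ drops by at most $t'-t$. Levels only rise and $A$ only shrinks, so the value of $t$ in the next step is at least $t'$. As all levels lie in $[0,1]$, the differences $t'-t$ sum to at most $1$ over the phase. When the phase ends, we therefore have
\[
|M|-W+\sum_{v\in A_{i+1}}G_i(w_v)\ \ge\ \Phi_i-1~.
\]
If $i=m$, the sum is empty and the left side is $\Phi_{m+1}$. If $i<m$, then $H_{i+1}(G_i(w_v))\le w_v+\delta$ by Claim~\ref{cl:chain}, so $G_i(w_v)\le G_{i+1}(w_v+\delta)$ for every $v\in A_{i+1}$. Hence the left side is at most $\Phi_{i+1}$.
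\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

At the start of phase $1$, the matching $M$ is empty and all loads are zero, so $\Phi_1=N\cdot G_1(\delta)$. Moreover, $G_1(\delta)>0$ because $\delta>H_1(0)$. By Claim~\ref{cl:valid} and Lemma~\ref{lem:phase}, the adversary produces a finite bipartite instance with
\[
\opt-\frac{\alg}{\Gamma}\ =\ \Phi_{m+1}\ \ge\ N\cdot G_1(\delta)-m~.
\]
Both $m$ and $G_1(\delta)$ depend only on $\Gamma$. Choosing $N>(m+C/\Gamma)/G_1(\delta)$ gives $\alg<\Gamma\cdot\opt-C$. \qed

\end{document}
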